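\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[Blow-up for the inviscid tropical climate model]{Finite-time blow-up for the inviscid\\ tropical climate model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional tropical climate model of Frierson, Majda and Pauluis without dissipation. We prove that it is locally well posed in $H^s(\bR^2)$, $s>2$, when the baroclinic wind is slower than the gravity waves, and that it is not globally regular. There are smooth, compactly supported data whose solution is unique among all Lipschitz solutions and leaves $H^1$ and every H\"older class in finite time. We also find a second singularity, stable under rotationally symmetric perturbations, in which both velocities become unbounded at the rate $(T-t)^{-1/2}$. It can start from an arbitrarily weak baroclinic wind and temperature. No forcing or boundary is involved.
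\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The tropical climate model of Frierson--Majda--Pauluis \cite{FMP} (see also \cite{MB}) is the following system on $\bR^2$:
\begin{equation}\label{TCM}
\begin{cases}
u_t+(u\cdot\nabla)u+\nabla p=-\dv(v\otimes v),\\
v_t+(u\cdot\nabla)v+(v\cdot\nabla)u=\nabla\theta,\\
\theta_t+u\cdot\nabla\theta=\dv v,\\
\dv u=0.
\end{cases}
\end{equation}
It is what remains of the hydrostatic Boussinesq equations when two vertical modes are kept: the barotropic velocity $u$, and the first baroclinic velocity $v$ with its temperature $\theta$. As is customary in the mathematical literature, moisture and the Coriolis force are omitted, and gravity waves have speed one.

The existing theory concerns dissipative versions of \eqref{TCM}. With $-\Delta u$ and $-\Delta v$ added, Li--Titi \cite{LT} proved global well-posedness of strong solutions, and Dong--Wu--Ye \cite{DWY} proved it in $H^s$, $s>2$. In--Kim--Kim \cite{IKK} recently obtained uniform Sobolev bounds and sharp decay for data that are small in $H^1$. Many papers ask how far the dissipation can be weakened. With $(-\Delta)^\alpha u$ and $(-\Delta)^\beta v$, for instance, solutions are global if $\alpha+\beta\ge2$ and $1<\alpha<2$; see Ye \cite{Ye} and the references there. Wan \cite{Wan} treated small data with damping and baroclinic viscosity.

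For the undissipated system, two basic questions have, to our knowledge, not been answered. The first is local well-posedness. The $H^s$ energy estimate leaves the term $\int(v\cdot\p^\gamma u)\dv\p^\gamma v$, $|\gamma|=s$, which has one derivative too many and is usually absorbed by viscosity \cite{MJW,Wan}. The second is whether smooth solutions can become singular. The simplest reductions are all globally regular. For $v=\theta=0$ one gets the planar Euler equations. Plane waves solve a triangular system of linear equations. The radial solutions without swirl used in \cite[Section~4]{IKK} solve a linear system. The inviscid primitive equations do blow up \cite{CINT,Wong}, but those solutions do not solve the truncated model.

In this paper we answer both questions.

\subsection{Main theorems}
Write $X=(u,v,\theta)$; initial data always satisfy $\dv u_0=0$. A \emph{Lipschitz solution} on $[0,T]$ is a solution of \eqref{TCM} in $L^\infty(0,T;H^1\cap W^{1,\infty})$, the pressure being eliminated by the Leray projection $\mathbb P$. It is \emph{subsonic} if $\sup_{[0,T]\times\bR^2}|v|<1$. A triple is \emph{symmetric} if, in polar coordinates,
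\begin{equation}\label{sym}
u=U(r)e_\phi,\qquad v=w(r)e_r+V(r)e_\phi,\qquad\theta=\theta(r).
\end{equation}
Equivalently, it is equivariant under rotations and $\dv u=0$.

\begin{theorem}[Local well-posedness]\label{T1}
Let $s>2$, $X_0\in H^s(\bR^2)$ and $\|v_0\|_{L^\infty}<1$.
\begin{enumerate}[label=(\roman*)]
\item There is a subsonic solution $X\in L^\infty(0,T;H^s)$, where $T>0$ depends only on $s$, $\|X_0\|_{H^s}$ and $\|v_0\|_{L^\infty}$. If $X_0\in H^\infty$, then $X\in C^\infty([0,T];H^\infty)$.
\item A subsonic solution coincides with every Lipschitz solution that has the same data.
\item Let $X\in C^\infty([0,T];H^\infty)$ be a subsonic solution. Then every $H^\infty$ datum close enough to $X_0$ in $H^3$ has such a solution on $[0,T]$, and this solution tends to $X$ in $L^\infty(0,T;W^{1,\infty})$ as the datum tends to $X_0$.
\end{enumerate}
\end{theorem}

Our main result is that these solutions need not be global.

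\begin{theorem}[Finite-time blow-up]\label{T2}
There exist $T>0$ and a symmetric $X_0\in C_c^\infty(\bR^2)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item System \eqref{TCM} has a compactly supported solution $X$ on $[0,T]\times\bR^2$ with data $X_0$. It is continuous, and away from the circle $\{t=T,\ r=1\}$ it is $C^\infty$ and satisfies $|v|<1$.
\item Near $r=1$,
\[
v(T)\cdot e_r=1-\Big(\log\frac1{|r-1|}\Big)^{-8}.
\]
For $t<T$ close to $T$ and all $0<\alpha\le1$,
\[
[v(t)]_{C^\alpha}\ge\tfrac12(T-t)\exp\big(\alpha(T-t)^{-1/8}\big).
\]
Moreover, $\|\nabla v(t)\|_{L^2}\to\infty$ as $t\uparrow T$.
\item Every Lipschitz solution with data $X_0$, symmetric or not, coincides with $X$. In particular, no Lipschitz solution exists on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
Let $X^\nu$ be the global solution with these data when $-\nu\Delta u$ and $-\nu\Delta v$ are added to the left sides of the velocity equations. Then $\sup_{t\le T}\|X^\nu(t)\|_{H^s}\to\infty$ as $\nu\to0$, for every $s>2$.
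\end{corollary}

The second singularity is stronger, and it occurs for an open set of symmetric data.

\begin{theorem}[Stable blow-up of the velocity]\label{T3}
For every $0<\eta<1/10$ there is a symmetric $X_0^*\in C_c^\infty(\bR^2)$ with $|v_0^*|+|\theta_0^*|\le2\eta$ such that the following holds. Every symmetric $X_0\in C_c^\infty(\bR^2)$ close enough to $X_0^*$ in $H^3$ has a smooth, compactly supported, symmetric solution on a finite interval $[0,T)$. It satisfies $|v\cdot e_r|+|\theta|\le3\eta$ and, for $t$ close to $T$,
\[
c\,(T-t)^{-1/2}\le\|u(t)\|_{L^\infty},\ \|v(t)\|_{L^\infty}\le C\,(T-t)^{-1/2}.
\]
This solution is unique among symmetric Lipschitz solutions.
\end{theorem}

\begin{remark}
The threshold in Theorem~\ref{T1} is intrinsic. At a constant state with $|v|>1$, the symbol \eqref{symbol} has a Jordan block in the directions $n$ with $v\cdot n=1$, so the linearized equations lose a derivative. A bound on the shear also appears in the theory of two-layer shallow water \cite{GLS,BR}.
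\end{remark}

\begin{remark}
We make no stability claim for the solution in Theorem~\ref{T2}. The solutions in Theorem~\ref{T3} leave the subsonic range before they blow up, and from then on we prove uniqueness only in the symmetric class. We do not know whether blow-up can occur while $|v|$ stays away from $1$, or when one of the two viscosities is kept.
\end{remark}

Both constructions add swirl to the radial solutions of \cite{IKK}. Under \eqref{sym} the pressure decouples and \eqref{TCM} becomes
\begin{equation}\label{R}
\begin{cases}
U_t+(wV)_r+2wV/r=0,\qquad & w_t-\theta_r=2UV/r,\\
V_t+wU_r+wU/r=0,& \theta_t-w_r=w/r.
\end{cases}
\end{equation}
This hyperbolic system has gravity waves of speed $\pm1$ and swirl waves of speed $\pm w$. The centrifugal term $2UV/r$ couples them.

To explain Theorem~\ref{T2}, set $\beta=1-w$ and $\tau=T-t$. Across a thin outgoing gravity wave, $V\sqrt{1-w^2}$ is nearly constant, so the centrifugal force grows as $\beta$ decreases. With suitable data, $\beta$ obeys along each ray of the wave an equation modeled by
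\[
\beta_\tau=8\tau^7+\tau^9\big(\beta^{-1/2}-\tau^{-4}\big).
\]
As $\tau$ increases, positive solutions are attracted to $\beta=\tau^8$ at the non-integrable rate $\tau^{-3}$. On the ray at distance $|x|$ from the central one, we prescribe $\beta=\ell^{-8}$ at $\tau=0$, where $\ell=\log(1/|x|)$. At earlier times this singular profile is reduced by a factor $e^{-c\ell^2}$, which is smaller than every power of $|x|$. Hence the solution is smooth for $t<T$. Moreover, $\beta$ is bounded below by a power of $1/\ell$, so the degenerate coefficients are integrable in $x$ and we can use $x$ as the evolution variable. The underlying linear effect is the failure of a Levi condition, as in Ivrii--Petkov \cite{IP}. Degeneration of hyperbolicity need not by itself cause blow-up; see Speck \cite{Sp}.

In Theorem~\ref{T3}, a thin ring of swirl drifts inward through a strong barotropic vortex. Its centrifugal force makes the flow converge on the ring, and this concentrates the swirl. We obtain a Riccati-type equation by decomposing derivatives into waves, in the spirit of John \cite{John}, and by bounding fluxes through characteristics as in \cite{GHZ}. For amplitude blow-up in other one-dimensional systems, see \cite{Je,BGJ,CHL}.

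\subsection{Outline of the paper}
Section~\ref{S2} proves Theorem~\ref{T1} and collects facts about symmetric solutions. Section~\ref{S3} proves Theorem~\ref{T2} and Corollary~\ref{C1}. Section~\ref{S4}, which is independent of Section~\ref{S3}, proves Theorem~\ref{T3}.

\section{Subsonic solutions}\label{S2}
We use the following notation.
\begin{itemize}
\item $C$ and $c$ are positive constants that may change from line to line.
\item $\Lambda=(-\Delta)^{1/2}$, $n=\xi/|\xi|$, $v_n=v\cdot n$ and $v_\perp=v\cdot n^\perp$.
\item For $X'=(u',v',\theta')$ with $\dv u'=0$,
\[
\cA(X)X'=\begin{pmatrix}\mathbb P[(u\cdot\nabla)u'+(v\cdot\nabla)v'+v\dv v']\\ (u\cdot\nabla)v'+(v\cdot\nabla)u'-\nabla\theta'\\ u\cdot\nabla\theta'-\dv v'\end{pmatrix},
\]
so that \eqref{TCM} reads $X_t+\cA(X)X=0$.
\item $M$ is either the identity or convolution with $\ep^{-2}\varphi(\cdot/\ep)$, where $\varphi\in C_c^\infty$ is radial, nonnegative and of integral one.
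\end{itemize}

We recall two commutator estimates for a Lipschitz function $a$. By Calderón's theorem \cite{Ca}, if $m$ is homogeneous of degree one and smooth away from $0$, then $[a,m(D)]$ has norm at most $C\|m\|_{C^N(S^1)}\|\nabla a\|_{L^\infty}$ on $L^2$, for an absolute $N$. By Friedrichs' lemma, $[a,M]\Lambda$ and $\Lambda[a,M]$ have norm at most $C\|\nabla a\|_{L^\infty}$, uniformly in $\ep$. We use them to build a symbolic symmetrizer, as in \cite[Chapter~5]{Ta}.

\begin{lemma}\label{L1}
Suppose that $u,v,\nabla u,\nabla v,v_t$ are bounded by $K$ and that $|v|\le1-\sigma$, where $\sigma>0$. Let $X'\in\operatorname{Lip}([0,T];L^2)$, with $MX'\in L^\infty(0,T;H^1)$ and $\dv u'=0$, solve $X'_t+M\cA(X)MX'=F$. Then
\[
\|X'(t)\|_{L^2}\le C_\sigma e^{C_{\sigma,K}t}\Big(\|X'(0)\|_{L^2}+\int_0^t\|F\|_{L^2}\Big).
\]
\end{lemma}

\begin{proof}
For a symbol $\mathsf a(x,n)=\sum_j\mathsf a_j(x)(n_1+in_2)^j$ that is smooth in $n\in S^1$ with values in $W^{1,\infty}$, put $\Op(\mathsf a)=\sum_j\mathsf a_j(x)(n_1+in_2)^j(D)$. Write $\equiv$ for equality modulo operators with $L^2$ norm at most $C_{\sigma,K}$. The coefficients $\mathsf a_j$ decay rapidly in $j$, so the two commutator estimates give
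\begin{gather*}
\Op(\mathsf a)\Op(\mathsf b)\Lambda\equiv\Op(\mathsf a)\Lambda\Op(\mathsf b)\equiv\Op(\mathsf{ab})\Lambda,\qquad(\Op(\mathsf a)\Lambda)^*\equiv\Op(\mathsf a^*)\Lambda,\\
[\Op(\mathsf a),M]\Lambda\equiv\Lambda[\Op(\mathsf a),M]\equiv0.
\end{gather*}
The map $\Pi X'=(n^\perp(D)\cdot u',\,n^\perp(D)\cdot v',\,n(D)\cdot v',\,\theta')$ is an isometry. Since $\nabla=i\Lambda n(D)$, we have $\Pi\cA(X)\Pi^{-1}\equiv i\Op(u\cdot n+\mathsf A)\Lambda$, where
\begin{equation}\label{symbol}
\mathsf A=\begin{pmatrix}0&v_n&v_\perp&0\\v_n&0&0&0\\0&0&0&-1\\0&0&-1&0\end{pmatrix}.
\end{equation}
Let $\mathsf H$ be the symmetric matrix obtained by replacing the entry $v_\perp$ by $0$, and set
\begin{equation}\label{symm}
\mathsf S=\begin{pmatrix}1&0&0&k\\0&1&-v_nk&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad k=\frac{v_\perp}{1-v_n^2}.
\end{equation}
Direct multiplication gives $\mathsf{SA}=\mathsf{HS}$. As $(\Op(\mathsf S)-1)^2=0$, both $\Op(\mathsf S)$ and its inverse have norm at most $C_\sigma$. Therefore $W=\Op(\mathsf S)\Pi X'$ satisfies
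\[
W_t+iM\Op(u\cdot n+\mathsf H)\Lambda MW=\Op(\mathsf S)\Pi F+R,\qquad\|R\|_{L^2}\le C_{\sigma,K}\|W\|_{L^2}.
\]
The operator on the left is skew-adjoint modulo a bounded one. Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) For $\ep>0$, solve the ordinary differential equation $X_t+M\cA(MX)MX=0$ in $H^s$ with data $X_0$. Apply Lemma~\ref{L1} to $X'=\langle D\rangle^sX$, with coefficients $MX$. The Kato--Ponce estimate \cite{KP},
\[
\|[\langle D\rangle^s,a]\nabla f\|_{L^2}\le C\big(\|\nabla a\|_{L^\infty}\|f\|_{H^s}+\|a\|_{H^s}\|\nabla f\|_{L^\infty}\big),
\]
bounds the source by $C\|X\|_{W^{1,\infty}}\|X\|_{H^s}$. Also $|v_t|\le C(1+\|X\|_{W^{1,\infty}})^2$. Hence, as long as $\|X\|_{W^{1,\infty}}\le K$ and $|v|\le1-\sigma$,
\begin{equation}\label{tame}
\|X(t)\|_{H^s}\le C_\sigma e^{C_{s,\sigma,K}t}\|X_0\|_{H^s}.
\end{equation}
Take $2\sigma=1-\|v_0\|_{L^\infty}$ and let $K$ be a large multiple of $C_\sigma\|X_0\|_{H^s}$. Since $H^s\subset W^{1,\infty}$, a continuity argument gives these bounds on an interval $[0,T]$ independent of $\ep$. On that interval \eqref{tame} also holds for any larger $s$. Local compactness lets us pass to the limit $\ep\to0$.

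(ii) Let $X$ be subsonic and let $X^1$ be a Lipschitz solution. The difference $X'=X^1-X$ solves $X'_t+\cA(X)X'=(\cA(X)-\cA(X^1))X^1$. The right side is bounded in $L^2$ by $C\|\nabla X^1\|_{L^\infty}\|X'\|_{L^2}$. Lemma~\ref{L1} gives $\|X'(t)\|_{L^2}\le C\|X'(0)\|_{L^2}$.

(iii) Let $|v|\le1-2\sigma$. As long as $\|X^1-X\|_{W^{1,\infty}}\le\sigma$, estimate \eqref{tame} bounds $X^1$ in $H^3$. Interpolation with the preceding $L^2$ bound gives $\|X^1-X\|_{W^{1,\infty}}\le C\|X_0^1-X_0\|_{L^2}^{1/3}$. By (i), $X^1$ can thus be continued up to time $T$.
\end{proof}

The change $(t,u,v,\theta)\mapsto(-t,-u,-v,\theta)$ preserves \eqref{TCM}, so the theorem also holds backward in time. By uniqueness, subsonic solutions with symmetric data are symmetric.

\subsection{Symmetric solutions}
In polar coordinates, the azimuthal part of the first equation of \eqref{TCM} and the equations for $v$ and $\theta$ are exactly \eqref{R}. The radial part of the first equation is solved by
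\[
p=-w^2-\int_r^\infty\frac{U^2+V^2-w^2}{r'}\,dr'.
\]
So a smooth, compactly supported, symmetric triple solves \eqref{TCM} if and only if it solves \eqref{R}. For the latter system, only the radial wind has to be subsonic.

\begin{lemma}\label{L2}
Consider two Lipschitz solutions of \eqref{R} on $\{0\le t\le T,\ a+t\le r\le b-t\}$, where $0<a<b<\infty$, and suppose that one of them has $\sup|w|<1$. If they agree at $t=0$, they agree everywhere. The same holds for two symmetric Lipschitz solutions of \eqref{TCM} on $\bR^2$.
\end{lemma}

\begin{proof}
The difference $(U',V',w',\theta')$ solves a linear system whose principal matrix is \eqref{symbol} with $v_n=w$ and $v_\perp=V$. Multiplying it by the matrix \eqref{symm} gives a symmetric system with matrix $\mathsf H$, whose eigenvalues $\pm w,\pm1$ lie in $[-1,1]$. The energy estimate with measure $r\,dr$ proves the first claim. On $\bR^2$ we have $U,V,w,k=O(r)$ for both solutions where relevant. So the only unbounded coefficient is that of $w'/r$ in the equation for $\theta'$, and this term disappears because $r\theta'(w'_r+w'/r)+rw'\theta'_r=(rw'\theta')_r$.
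\end{proof}

In particular, supports spread with speed at most one.

\section{Blow-up at the sonic speed}\label{S3}
Theorem~\ref{T2} follows from a local construction.

\begin{proposition}\label{P1}
In a neighborhood of $(t,r)=(0,1)$ there are continuous functions $U,V,w,\theta$ which, away from that point, are $C^\infty$, solve \eqref{R} and satisfy $w^2+V^2<1$. Moreover, $w(0,r)=1-(\log\frac1{|r-1|})^{-8}$, and for small $\tau>0$,
\begin{equation}\label{osc}
w(-\tau,1-\tau)-w\big(-\tau,1-\tau+\exp(-\tau^{-1/8})\big)\ge\tau/2.
\end{equation}
\end{proposition}

\subsection{Reformulation}
In this section $x$ is a real variable. Set $\tau=-t$ and $x=r-1-t$, so that $r=1+x-\tau$, $\p_r=\p_x$ and $\p_t=-\p_\tau-\p_x$. For $0<w<1$ define
\[
\beta=1-w,\qquad q=\sqrt{1-w^2},\qquad I=U-wV,\qquad J=qV,\qquad B=w+\theta,
\]
and put $Y=(I,J)$, $Z=(Y,B)$ and $\zeta=\beta+B/2$. Note that $\beta\le q^2\le2\beta$, and that $w^2+V^2<1$ is equivalent to $|J|<q^2$.

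The two equations on the right in \eqref{R} are equivalent to
\begin{gather}
\zeta_\tau=\frac1r\Phi(\beta,Y),\qquad\Phi=UV-\frac w2=\frac{IJ}q+\frac{wJ^2}{q^2}-\frac w2,\label{ode}\\
B_x+\tfrac12B_\tau=-\frac1r\Big(UV+\frac w2\Big).\notag
\end{gather}
Since $qJ_x=V_x-w(wV)_x$, the two on the left are equivalent to
\[
I_x=-U_\tau+\frac{2wV}r,\qquad qJ_x=-V_\tau-wU_\tau+\frac{wU+2w^2V}r.
\]
No $x$-derivative of $w$ appears; this is the reason for choosing $I$ and $J$.

Call a smooth function of $(r,\beta,Y)\in[\frac12,2]\times(0,1)\times\{|Y|\le2\}$ \emph{admissible} if it and each of its derivatives are bounded by a multiple of some negative power of $\beta$. Substitute $V=J/q$, $U=I+wJ/q$ and $\beta_\tau=\Phi/r-B_\tau/2$ in the last display. We find that \eqref{R} is equivalent to \eqref{ode} together with
\begin{equation}\label{side}
Z_x+\cM Z_\tau=G,\qquad\cM=\begin{pmatrix}\cB&\mathsf c\\0&\frac12\end{pmatrix},\qquad\cB=\begin{pmatrix}1&w/q\\w/q&(1+w^2)/q^2\end{pmatrix},
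\end{equation}
where $G$ and the column $\mathsf c$ are admissible. The matrix $\cB$ is symmetric with eigenvalues $1/(1\pm w)$, and $\det(\cB-\frac12)=\frac14$. Hence $\kappa=(\cB-\frac12)^{-1}\mathsf c$ is admissible. We also record that
\begin{equation}\label{Phib}
\Phi_\beta=\frac12-\frac{wIJ}{q^3}-\frac{(1+w^2)J^2}{q^4}.
\end{equation}

On the line $x=0$ we prescribe
\[
\bar\beta=\tau^8,\qquad\bar Y=(1,\tau^9),\qquad\bar B'=-2\bar\beta'+\frac{2\Phi(\bar\beta,\bar Y)}{1-\tau},\qquad\bar B(0)=0.
\]
Here $\bar J/\bar q=\tau^5(2-\tau^8)^{-1/2}$, so $\bar Z=(\bar Y,\bar B)$ is smooth, and \eqref{ode} holds at $x=0$. On the line $\tau=0$ we prescribe
\begin{equation}\label{data}
\beta(0,x)=\ell^{-8},\qquad\ell=\ell(x)=\log(1/|x|).
\end{equation}
We look for $Z=\bar Z+z$ on
\[
\cD=\{|x|\le x_0,\ |\tau|\le\tfrac1{16}-|x|^{1/2}\},
\]
where $x_0$ is a small absolute constant. Sobolev norms are taken in $\tau$, over the slice of $\cD$ at fixed $x$. We use repeatedly that $C\ell^C|x|^{1/4}\le1$ if $x_0$ is small.

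\subsection{The gravity wave}
We first solve \eqref{ode} for a given $z$.

\begin{lemma}\label{L3}
On a part of $\cD$ where $x\ne0$, let $z$ be smooth in $\tau$ and locally Lipschitz, with
\begin{equation}\label{K}
\|z(x)\|_{H^2}\le|x|^{1/2},\qquad|z_x|\le|x|^{-1/2}.
\end{equation}
Then \eqref{ode}, \eqref{data} has a unique solution on each slice, and:
\begin{enumerate}[label=(\alph*)]
\item $\beta\ge\frac12\max\{\tau^8,\ell^{-64}\}$ and $|\beta-\tau^8|\le C\ell^{-8}$. If $|\tau|\le\ell^{-8}$, then $\beta-\tau^8\ge\frac12\ell^{-8}$.
\item $|J|<q^2$.
\item $\sgn(\tau)\Phi_\beta\le C$ everywhere, and $\sgn(\tau)\Phi_\beta\le C-c|\tau|^{-3}$ for $|\tau|\ge1/\ell$.
\item $|\beta_\tau|\le C\ell^C$ and $|\beta_x|\le C/|x|$. For admissible $f$ and every $k$,
\[
\|f(r,\beta,Y)\|_{H^k}\le C_{k,f}\,\ell^{C_{k,f}}(1+\|z\|_{H^k}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Work on the maximal interval around $\tau=0$ on which $\frac14\max\{\tau^8,\ell^{-64}\}\le\beta\le\frac12$. By \eqref{K} and the definition of $\bar B$, the function $\gamma=\beta-\tau^8$ satisfies
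\begin{equation}\label{gam}
\gamma_\tau=\frac{\Phi(\beta,\bar Y)-\Phi(\tau^8,\bar Y)}{1-\tau}+e,\qquad|e|\le C\ell^C|x|^{1/2}\le|x|^{1/4}.
\end{equation}
For $\frac14\tau^8\le\beta'\le\frac12$, formula \eqref{Phib} gives $\sgn(\tau)\Phi_\beta(\beta',\bar Y)\le C$: the middle term has a favorable sign and the last is $O(\tau^2)$. Thus $\gamma_\tau=\mu\gamma+e$ with $\sgn(\tau)\mu\le C$. Since $\gamma(0)=\ell^{-8}>0$, Duhamel's formula yields
\[
-C|x|^{1/4}\le\gamma\le C\ell^{-8}.
\]
For $|\tau|\ge\ell^{-8}$ this implies $\beta\ge\frac12\tau^8\ge\frac12\ell^{-64}$. For $|\tau|\le\ell^{-8}$, equation \eqref{gam} gives $|\gamma_\tau|\le C(|\tau|^5+|\gamma|+|e|)\le C\ell^{-8}$, so $\gamma\ge\frac12\ell^{-8}$. The assumed bounds are strictly improved. Hence the interval is the whole slice and (a) holds.

Next, $|J|\le|\tau|^9+C|x|^{1/2}\le\beta/2$, which proves (b). By (a), (b) and \eqref{Phib}, we have $\Phi_\beta=-w\tau^9/q^3+O(1)$. If $|\tau|\ge1/\ell$, then $q^2\le C\tau^8$. This proves (c).

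The bound on $\beta_\tau$ follows from $\beta_\tau=\Phi/r-B_\tau/2$. Differentiating \eqref{ode} in $x$ gives
\[
\p_\tau\zeta_x=r^{-1}\Phi_\beta\zeta_x+O(\ell^C|x|^{-1/2}),\qquad\zeta_x(0,x)=O(1/|x|),
\]
and (c) gives the bound on $\beta_x$. Finally, on $\{\beta\ge\frac12\ell^{-64}\}$ each derivative of an admissible function is $O(\ell^C)$. Moser's composition estimate gives
\[
\|f\|_{H^k}\le C_{k,f}\,\ell^{C_{k,f}}(1+\|\beta\|_{H^k}+\|z\|_{H^k}).
\]
Taking $f=\Phi/r$ in the equation for $\beta_\tau$ and inducting on $k$ bounds $\|\beta\|_{H^k}$, and (d) follows.
\end{proof}

\subsection{The transversal waves}
We treat $x>0$; the case $x<0$ is identical, with the evolution running toward negative $x$. Let $\cD_\ep=\cD\cap\{x\ge\ep\}$.

\begin{lemma}\label{L4}
Let $z,\beta$ be as in Lemma~\ref{L3} on $\cD_\ep$. If $W_x+\cM W_\tau=F$ and $W|_{x=\ep}=0$, then
\[
\|W(x)\|_{L^2}\le C\int_\ep^x\ell(x')^C\|F(x')\|_{L^2}\,dx',
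\]
with $C$ independent of $\ep$.
\end{lemma}

\begin{proof}
Write $W=(W_Y,W_B)$, $F=(F_Y,F_B)$ and $\widehat W=W_Y+\kappa W_B$. By the choice of $\kappa$,
\[
\p_xW_B+\tfrac12\p_\tau W_B=F_B,\qquad\widehat W_x+\cB\widehat W_\tau=F_Y+\kappa F_B+(\kappa_x+\cB\kappa_\tau)W_B.
\]
The ends of the slices move inward with speed $\frac12x^{-1/2}\ge2\ell^{64}\ge|\cB|$. So the boundary terms in the energy identities have a favorable sign. The first equation gives $\|W_B(x)\|_{L^2}\le\int_\ep^x\|F\|_{L^2}$.

By Lemma~\ref{L3}, $|\cB_\tau|+|\kappa|+|\cB\kappa_\tau|\le C\ell^C$ and $|\kappa_x|\le C\ell^C/x$. Since $\ell^C$ is integrable, the second equation gives
\[
\|\widehat W(x)\|_{L^2}\le C\int_\ep^x\ell(x')^C\Big(\|F(x')\|_{L^2}+\frac1{x'}\int_\ep^{x'}\|F(x'')\|_{L^2}\,dx''\Big)dx'.
\]
Now use Fubini's theorem and $\int_{x''}^x\ell^C\,dx'/x'\le\ell(x'')^{C+1}$. As $\ell$ is decreasing, $\kappa W_B$ obeys the claimed bound too.
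\end{proof}

Given $z$ as in Lemma~\ref{L3} on $\cD_\ep$, evaluate $\cM$ and $G$ at $(r,\beta,Y)$ and define $\tilde z$ by
\begin{equation}\label{lin}
\tilde z_x+\cM\tilde z_\tau=G-\cM\bar Z',\qquad\tilde z|_{x=\ep}=0.
\end{equation}
This is a transport equation for the last component, followed by a linear symmetric hyperbolic system for the other two. The set $\cD_\ep$ lies in the domain of determinacy, so there is a unique solution, smooth in $\tau$.

Apply Lemma~\ref{L4} to $\p_\tau^j\tilde z$ for $j\le k$. The commutator satisfies
\[
\|[\p_\tau^j,\cM]\tilde z_\tau\|_{L^2}\le C_k\big(\|\cM_\tau\|_{L^\infty}\|\tilde z\|_{H^k}+\|\cM\|_{H^k}\|\tilde z_\tau\|_{L^\infty}\big).
\]
With Lemma~\ref{L3}(d), we obtain for $k\ge2$
\[
\|\tilde z(x)\|_{H^k}\le C_k\int_\ep^x\ell^{C_k}\Big(\|\tilde z\|_{H^k}+(1+\|z\|_{H^k})(1+\|\tilde z\|_{H^2})\Big)dx'.
\]
For $k=2$, Gr\"onwall's inequality gives $\|\tilde z(x)\|_{H^2}\le Cx\ell^C\le x^{1/2}$. Then \eqref{lin} gives $|\tilde z_x|\le C\ell^C\le x^{-1/2}$. Thus $\tilde z$ satisfies \eqref{K}. This fixes $x_0$, independently of $k$ and $\ep$. For $k\ge3$, Gr\"onwall's inequality gives
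\[
\|\tilde z(x)\|_{H^k}\le C_k'\int_\ep^x\ell^{C_k}(1+\|z\|_{H^k})\,dx'.
\]
Hence the bounds
\begin{equation}\label{Kk}
\|z(x)\|_{H^k}\le\exp\Big(C_k'\int_0^{|x|}\ell^{C_k}\,dx'\Big)-1\qquad(k\ge3)
\end{equation}
also pass from $z$ to $\tilde z$.

Let $\cK_\ep$ be the set of Lipschitz functions on $\cD_\ep$ that satisfy \eqref{K} and \eqref{Kk}. It is nonempty, convex and compact in $C^0(\cD_\ep)$, and $z\mapsto\tilde z$ maps it into itself. This map is continuous. Indeed, if $z_j\to z$, then all $\tau$-derivatives converge by interpolation, so the coefficients in \eqref{lin} converge. Every limit point of $\tilde z_j$ therefore solves the limiting problem, whose solution is unique. Schauder's theorem provides a fixed point.

Let $\ep\to0$ along a subsequence, and do the same for $x<0$. We obtain a solution $(\zeta,Z)$ of \eqref{ode}, \eqref{side} and \eqref{data} on $\cD\cap\{x\ne0\}$ that satisfies \eqref{K}, \eqref{Kk} and the conclusions of Lemma~\ref{L3}. It is $C^\infty$ there: \eqref{side} gives one more $x$-derivative of $Z$, then \eqref{ode} gives one more of $\zeta$ by smooth dependence on parameters, and so on.

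\subsection{Smoothness before the singular time}
It remains to cross the line $x=0$. Let $\cJ_j$ be the family of all derivatives $\p_\tau^k\p_x^i(\zeta,Z)$ with $i\le j$ and $k\ge0$. Constants may now depend on the derivative under consideration.

\begin{lemma}\label{L5}
Each member of $\cJ_j$ is $O(|x|^{-C})$ on $\cD\cap\{x\ne0\}$, and is $O(\ell^C)$ where $|\tau|\ge(j+1)/\ell$.
\end{lemma}

\begin{proof}
By \eqref{Kk} and Lemma~\ref{L3}(d), the members of $\cJ_0$ are $O(\ell^C)$ everywhere. Let $j\ge1$ and assume the claim for $j-1$. By \eqref{side}, every $\p_\tau^k\p_x^jZ$ is a polynomial in members of $\cJ_{j-1}$ with admissible coefficients, so it obeys both bounds. The function $\zeta_j=\p_x^j\zeta$ solves
\begin{equation}\label{zj}
\p_\tau\zeta_j=r^{-1}\Phi_\beta\,\zeta_j+E_j,
\end{equation}
where $E_j$ is again such a polynomial. By \eqref{data}, $\zeta_j(0,x)=O(|x|^{-C})$. The first part of Lemma~\ref{L3}(c) gives $\zeta_j=O(|x|^{-C})$.

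Now integrate \eqref{zj} starting from $|\tau|=j/\ell$. Beyond that point $E_j=O(\ell^C)$, and the second part of Lemma~\ref{L3}(c) applies. For $|\tau|\ge(j+1)/\ell$ we get
\[
|\zeta_j|\le C|x|^{-C}\exp\Big(-c\int_{j/\ell}^{(j+1)/\ell}\frac{d\tau'}{\tau'^3}\Big)+C\ell^C\le Ce^{C\ell-c\ell^2}+C\ell^C\le C\ell^C.
\]
The $\tau$-derivatives of $\zeta_j$ are then bounded by differentiating \eqref{zj}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $f\in\cJ_j$ and $\tau\ne0$. By Lemma~\ref{L5}, $f_x=O(\ell^C)$ for $|x|\le x_\tau:=\exp(-(j+2)/|\tau|)$. This is integrable in $x$, so the one-sided limits $f(\tau,0^\pm)$ exist, locally uniformly in $\tau\ne0$. Comparing them with $f(\tau,\pm x_\tau)$ gives, for small $\tau$,
\begin{equation}\label{temp}
|f(\tau,0^\pm)|\le C|\tau|^{-C}.
\end{equation}

We show by induction on $j$ that the two limits agree. For $j=0$, \eqref{K} and Lemma~\ref{L3}(a) show that $(\beta,Z)\to(\bar\beta,\bar Z)$ from both sides. Suppose that the limits agree on $\cJ_{j-1}$. Then they agree for $\p_\tau^k\p_x^jZ$ and for $E_j$. So the jump $\delta(\tau)=\zeta_j(\tau,0^+)-\zeta_j(\tau,0^-)$ solves
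\[
\delta'=\frac{\Phi_\beta(\bar\beta,\bar Y)}{1-\tau}\,\delta,\qquad\text{where}\quad\sgn(\tau)\Phi_\beta(\bar\beta,\bar Y)\le C-c|\tau|^{-3}.
\]
On either side of $\tau=0$, a nonzero solution grows at least like $\exp(c\tau^{-2})$ as $\tau\to0$. This is excluded by \eqref{temp}. Hence $\delta=0$, which completes the induction.

Thus $(\beta,Z)$ is continuous near the origin and is a smooth solution away from it. There $0<\beta<1$ and $|J|<q^2$; on $x=0$ the latter follows from $|\tau|^9<\tau^8$. So $(U,V,w,\theta)$ is smooth, solves \eqref{R} and satisfies $w^2+V^2<1$. It is continuous at the origin, because $|V|\le q\to0$. The profile at $t=0$ is \eqref{data}. Finally, \eqref{osc} is the last assertion of Lemma~\ref{L3}(a), taken at the point $x>0$ with $\ell^{-8}=\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2} and Corollary~\ref{C1}}
Let $X^{\rm in}$ be the solution of Proposition~\ref{P1}, defined for $|t|,|r-1|\le6a$ with $a>0$ small. Choose a smooth $\chi(r)$ with $0\le\chi\le1$, supported in $a<|r-1|<5a$ and equal to one for $2a\le|r-1|\le4a$. The symmetric triple $\chi X^{\rm in}(0)$ belongs to $C_c^\infty(\bR^2)$ and has $\sup|v|<1$. By Theorem~\ref{T1}, it is the value at $t=0$ of a smooth symmetric subsonic solution $X^{\rm out}$ on $[-T,0]$, for some $0<T<a/2$.

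By Lemma~\ref{L2}, $X^{\rm out}$ has compact support and equals $X^{\rm in}$ for $\frac52a\le|r-1|\le\frac72a$. Define $X=X^{\rm in}$ for $|r-1|\le3a$ and $X=X^{\rm out}$ elsewhere, and shift time by $T$. This proves (i) and the formula for $v(T)\cdot e_r$.

The H\"older bound is \eqref{osc}. Since $|w(r)-w(r')|\le C|r-r'|^{1/2}\|\nabla v\|_{L^2}$ for $r,r'$ near $1$, \eqref{osc} also gives $\|\nabla v(t)\|_{L^2}\to\infty$. The solution is subsonic on $[0,T']$ for every $T'<T$, so (iii) follows from Theorem~\ref{T1}(ii).

For the corollary, suppose that $X^\nu$ is bounded in $L^\infty(0,T;H^s)$ along a sequence $\nu\to0$. The equations bound $\p_tX^\nu$ in $L^\infty(0,T;L^2)$. A subsequence then converges locally uniformly to a Lipschitz solution of \eqref{TCM} on $[0,T]$ with data $X_0$. This contradicts (iii). \qed

\section{Stable blow-up of the velocity}\label{S4}
Fix $0<\eta<1/10$. In this section constants depend only on $\eta$. Let $\Gamma$ be large, and set
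\[
T_0=\frac6{\eta^2\Gamma},\qquad\Omega=\{0\le t\le T_0,\ |r-1|\le4T_0-t\},\qquad D_a=\p_t+a\p_r.
\]

\subsection{Diagonal form}
We perturb the vortex $U=\Gamma/r$. Define
\begin{gather*}
P=r(U+V)-\Gamma,\qquad Q=r(U-V)-\Gamma,\qquad d=w_r+w/r,\\
\rho_P=\frac{P(2\Gamma+P)}{2r^3},\qquad\rho_Q=\frac{Q(2\Gamma+Q)}{2r^3}.
\end{gather*}
Then $F:=2UV/r=\rho_P-\rho_Q$, and \eqref{R} becomes
\begin{equation}\label{PQ}
D_wP=D_{-w}Q=-\tfrac12(P-Q)d,\qquad D_{\pm1}(w\mp\theta)=F\mp w/r.
\end{equation}
The first two equations imply the conservation law
\begin{equation}\label{cons}
\p_t\big[r(P^2+Q^2)\big]+\p_r\big[rw(P^2-Q^2)\big]=0.
\end{equation}

Differentiating the equations for $w$ and $\theta$ gives $D_{\pm1}(d\mp\theta_r)=F_r+(\theta_r+F)/r$. To remove $F_r$, we introduce
\[
g_\pm=d\mp\theta_r-\frac{\rho_P}{\pm1-w}+\frac{\rho_Q}{\pm1+w}.
\]
Equivalently,
\begin{equation}\label{d}
d=\frac{g_++g_-}2+\frac{w(\rho_P+\rho_Q)}{1-w^2},\qquad\theta_r=\frac{g_--g_+}2-\frac{\rho_P-\rho_Q}{1-w^2}.
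\end{equation}
Since $D_{\pm1}=D_w+(\pm1-w)\p_r=D_{-w}+(\pm1+w)\p_r$, we obtain
\begin{equation}\label{g}
D_{\pm1}g_\pm=\frac{\theta_r+F}r-\frac{D_w\rho_P}{\pm1-w}+\frac{D_{-w}\rho_Q}{\pm1+w}-\Big(\frac{\rho_P}{(\pm1-w)^2}+\frac{\rho_Q}{(\pm1+w)^2}\Big)D_{\pm1}w.
\end{equation}
Here $D_{\pm1}w=\theta_r+F\pm(d-w/r)$. By \eqref{PQ} and \eqref{d}, the right side of \eqref{g} is a smooth function of $(r,w,P,Q,g_\pm)$ for $|w|<1$.

Put $g=|g_+|+|g_-|$ and $m=(|P|+|Q|)(\Gamma+|P|+|Q|)$. On $\Omega$, if $|w|\le\frac12$, then $|d|+|\theta_r|+|F|\le C(g+m)$ and $|D_w\rho_P|+|D_{-w}\rho_Q|\le Cm(1+|d|)$. Consequently,
\begin{equation}\label{gb}
|D_{\pm1}g_\pm|\le C(1+m)(g+m).
\end{equation}

\subsection{The Riccati mechanism}
System \eqref{R} is strictly hyperbolic for $0<|w|<1$. We use the classical one-dimensional theory \cite[Chapter~IV]{Ho}: smooth data have a smooth local solution on their domain of determinacy, and it continues as long as it stays in a compact part of this range with bounded first derivatives.

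\begin{proposition}\label{P2}
Let $\Gamma$ be sufficiently large. Suppose that smooth data on $|r-1|\le4T_0$ satisfy
\begin{equation}\label{H}
\begin{gathered}
\int(P^2+Q^2)\,dr<\Gamma^{-3},\qquad|w+\eta|+|\theta|+|Q|<\Gamma^{-1},\qquad g<1,\\
\max P>\eta/2,\qquad P>-\Gamma^{-1},\qquad P<\Gamma^{-1}\ \text{ for }|r-1|\ge2T_0.
\end{gathered}
\end{equation}
Then there is $T<T_0$ such that \eqref{R} has a smooth solution on $\Omega\cap\{t<T\}$ with $|w+\eta|+|\theta|\le C/\Gamma$. As $t\uparrow T$, both $\max_r|U|$ and $\max_r|V|$ are comparable to $(T-t)^{-1/2}$.
\end{proposition}

\begin{proof}
Let $N(t)$ be the maximum of $P(t,\cdot)$ over the integral curves of $D_w$ that start in $|r-1|\le2T_0$. These curves stay in $\Omega$, and $N$ is locally Lipschitz. We will choose $\ep<\eta/2$ small and then $\Gamma$ large. We make the bootstrap assumptions
\begin{equation}\label{boot}
N\ge\eta/2,\qquad|w+\eta|\le\ep,\qquad|P|\le2N,\qquad|Q|\le\ep N,\qquad g\le\ep N(\Gamma+N),
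\end{equation}
which hold strictly at $t=0$. The constants below do not depend on $\ep$ or $\Gamma$.

\medskip
\noindent\emph{Step 1) Growth of $P$.}
By \eqref{PQ}, \eqref{d} and \eqref{boot},
\[
D_wP=\psi(P)+O(\ep)\psi(N),\qquad\psi(P)=\frac{\eta}{4(1-\eta^2)}P^2(2\Gamma+P).
\]
Evaluating on a maximizing curve gives, for small $\ep$ and almost every $t$,
\begin{equation}\label{ric}
\tfrac34\psi(N)\le N'\le\tfrac54\psi(N).
\end{equation}
In particular, $N$ increases. At a point where $|P|=N/2$, we have
\[
|D_wP|\le(\tfrac14+C\ep)\psi(N)<\tfrac38\psi(N),
\]
while $N/2$ grows at a rate of at least $\frac38\psi(N)$. Hence $P\ge-N/2$ on every curve, and $P\le N/2$ on the curves that start in $|r-1|>2T_0$. Thus $|P|\le N$.

\medskip
\noindent\emph{Step 2) Flux bounds.}
The flux of \eqref{cons} through a curve $\dot r=a$ is $r[(w-a)P^2-(w+a)Q^2]$. It is definite for $a=\pm1$, and it equals $2rwP^2$ for $a=-w$. Integrate \eqref{cons} over the part of $\Omega$ to the right of the curve when $a=1$ or $a=-w$, and to the left of it when $a=-1$. In each case the flux is outgoing through both sides. Therefore
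\[
\int(P^2+Q^2)\,dt\le C\Gamma^{-3}\quad\text{along }D_{\pm1},\qquad\int P^2\,dt\le C\Gamma^{-3}\quad\text{along }D_{-w}.
\]
By the Cauchy--Schwarz inequality, along $D_{\pm1}$,
\[
\int(1+m)\,dt\le T_0+C\Gamma(T_0\Gamma^{-3})^{1/2}+C\Gamma^{-3}\le C/\Gamma.
\]

\medskip
\noindent\emph{Step 3) Closing the bootstrap.}
Integrate the last equation of \eqref{PQ} and the inequality \eqref{gb} along $D_{\pm1}$. Since $g+m\le CN(\Gamma+N)$ and $N$ increases,
\[
|w+\eta|+|\theta|\le C\Gamma^{-1},\qquad g\le2+C\Gamma^{-1}N(\Gamma+N)\le C\Gamma^{-1}N(\Gamma+N).
\]
It follows that
\[
|D_{-w}Q|\le C(|P|+|Q|)(g+m)\le C(\Gamma^{-1}+\ep^2)\psi(N)+C(\Gamma+N)P^2.
\]
By \eqref{ric}, $\int_0^t\psi(N)\le\frac43N(t)$. With Step 2, this gives $|Q|\le C(\Gamma^{-1}+\ep^2)N$. For $\ep$ small and then $\Gamma$ large, all of \eqref{boot} is strictly improved.

\medskip
\noindent\emph{Step 4) Continuation and blow-up.}
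Suppose that $N$ is bounded on some time interval. Then $P,Q,g_\pm$ are bounded there, and so are $w_r$ and $\theta_r$ by \eqref{d}. Differentiating \eqref{PQ} and \eqref{g} in $r$ shows that $\p_r(P,Q,g_+,g_-)$ solves a diagonal linear transport system with bounded coefficients and sources. So $P_r$ and $Q_r$ are bounded, and the solution continues.

On the other hand, \eqref{ric} gives $N'\ge\frac38\eta\Gamma N^2$, and $N(0)>\eta/2$. Hence $N\to\infty$ at some time $T\le16/(3\eta^2\Gamma)<T_0$. Once $N\ge\Gamma$, \eqref{ric} shows that $N'$ is comparable to $N^3$, so $N$ is comparable to $(T-t)^{-1/2}$. The claim follows from $2rU=2\Gamma+P+Q$, $2rV=P-Q$ and $|Q|\le\ep N$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Choose the following functions with values in $[0,1]$:
\begin{itemize}
\item $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$;
\item $\chi_1\in C_c^\infty(\frac14,3)$, equal to one on $[\frac12,2]$;
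\item $\chi_2\in C_c^\infty(\frac34,\frac54)$, equal to one near $1$.
\end{itemize}
Set
\[
P_0=\eta\,\varphi\big(\Gamma^3(r-1)\big),\qquad h(r)=\frac1{1-\eta^2}\int_0^r\rho_{P_0}\,dr'=O(\Gamma^{-2}),
\]
and define $X_0^*$ by
\[
U=\frac{\Gamma\chi_1}r+\frac{P_0}{2r},\qquad V=\frac{P_0}{2r},\qquad w=-\eta\chi_2(1+h),\qquad\theta=-\chi_2h.
\]
For large $\Gamma$ we have $|v_0^*|+|\theta_0^*|\le2\eta$. On $|r-1|\le4T_0$ we have $P=P_0$ and $Q=0$, and \eqref{d} gives $g_\pm=w/r+O(\Gamma^{-1})$. Hence \eqref{H} holds. These conditions are open in $C^1$, so they also hold for every symmetric $X_0$ close to $X_0^*$ in $H^3$. Proposition~\ref{P2} gives a solution $X^{\rm in}$ on $\Omega\cap\{t<T\}$.

Let $X_0^\flat$ be obtained from $X_0^*$ by deleting the terms $P_0/(2r)$ from $U$ and $V$. Its solution on $[0,T_0]$ is explicit: $U=\Gamma\chi_1/r$, $V=0$, and $(w,\theta)$ solves the linear system $D_{\pm1}(w\mp\theta)=\mp w/r$. Indeed, $w$ remains supported where $rU$ is constant. Integration along characteristics gives $|w|+|\theta|\le2\eta$. By Theorem~\ref{T1}(iii), the datum $X_0^\flat+(X_0-X_0^*)$ has a smooth symmetric solution $X^{\rm out}$ on $[0,T_0]$ with $|w|+|\theta|\le3\eta$, provided that $X_0$ is close enough to $X_0^*$.

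The data of $X^{\rm in}$ and $X^{\rm out}$ agree for $\Gamma^{-3}\le|r-1|\le4T_0$. By Lemma~\ref{L2}, the two solutions agree for $\Gamma^{-3}+t\le|r-1|\le4T_0-t$. Use $X^{\rm in}$ for $|r-1|\le2T_0$ and $X^{\rm out}$ elsewhere. The result is a smooth solution on $[0,T)\times\bR^2$ with data $X_0$, and it has the stated bounds and blow-up rate. Compact support and uniqueness in the symmetric class follow from Lemma~\ref{L2}. \qed

\end{document}
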